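# Hecke symmetries: short proofs of Frobenius properties

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V$ be a finite dimensional vector space over a field $\Bbbk$. A *braiding* on $V$ is an invertible operator on $V\otimes V$ satisfying the braid equation. A braiding $R$ is a *Hecke symmetry* if $(R-q)(R+1)=0$ for a given nonzero $q\in\Bbbk$. The algebras $\mathbb S(V,R)$ and $\Lambda(V,R)$ are the quotients of the tensor algebra $\mathbb T(V)$ by the ideals generated by the image and by the kernel of $R-q$, respectively.

Gurevich [6] proved that $\Lambda(V,R)$ is Frobenius when it is finite dimensional with a one-dimensional top component, provided that $q$ is not a nontrivial root of unity. Skryabin [14, Theorem 2.8] removed the restriction on $q$ and showed that a single one-dimensional component is enough. His proof passes to the dual spaces and rests on a series of identities for partial antisymmetrizers in Hecke algebras.

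The main purpose of this paper is to give a simpler proof of Skryabin's theorem. The argument uses neither antisymmetrizers nor duality, and it does not need the Hecke relation.

**Theorem 2.3.** *Let $\sigma$ be a braiding on $V$, and let $A$ be the quotient of $\mathbb T(V)$ by the ideal generated by $\operatorname{Ker}(1+\sigma)$. If $\dim V>1$ and $\dim A_n=1$ for some $n>0$, then $A$ vanishes in all degrees above $n$ and is a Frobenius algebra.*

For $\sigma=-q^{-1}R$ we have $A=\Lambda(V,R)$, and this is [14, Theorem 2.8]. The proof consists of one observation: a nonzero homogeneous element of $A$ annihilated by $V$ lies in the top degree. Both conclusions follow from it at once. The only tool is the standard coproduct of $A$, constructed in section 1.

The use of a coproduct here is not new. Abella and Andruskiewitsch [1] obtained the Frobenius property of $\Lambda(V,R)$ from the theory of braided Hopf algebras (see also [2], [5]). That theory assumes a rigid braiding. As explained in [14], rigidity is in the present situation a consequence of the theorem and cannot be taken for granted. Our Lemma 2.1 is a form of the classical identity for integrals going back to Larson and Sweedler [9], and Lemma 2.3 of [14] may be viewed as one homogeneous component of its dual. The point is that this identity has a two-line proof, and that it gives the theorem with no appeal to rigidity, Hopf modules or finite dimensionality.

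Sections 1 and 2 contain the complete proof of Theorem 2.3. In the remaining sections we shorten the proofs of the two other theorems announced in [14]. The first concerns operators $\varphi,\psi,\theta$ on $V$, defined in section 3, which come from two Nakayama automorphisms and from the braiding with the component of top degree $n$.

**Theorem 3.2.** *The tensor square of each of $\varphi,\psi,\theta$ commutes with $R$. These three operators commute with one another, and $\psi=q^{-n-1}\varphi\theta^2$.*

This is [14, Theorem 3.8]. The preliminary relations in Lemma 3.1 are Skryabin's. His commutation formulas in higher degrees are replaced by a calculation in degree 1 of the Nakayama automorphism of the braided square of $A$. Such automorphisms of twisted tensor products have been studied in [12].

**Theorem 4.3.** *If $\operatorname{char}\Bbbk\ne2,3$ and $\dim V=3$, then no Hecke symmetry $R$ on $V$ has $\mathbb S(V,R)$ Artin–Schelter regular of type $A$.*

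This is [14, Theorem 5.1]. We keep Skryabin's division into cases according to $\theta$, so the proof is still a calculation. However, it dispenses with the conjugacy classes of the Hessian group, the $9\times9$ matrices and the machine computation of a resultant.

## 1. The braided square

The material of this section is standard (see [7]). We include the verifications to show that nothing beyond the braid equation is involved.

Fix a braiding $\sigma$ on $V$, and put $A=\mathbb T(V)/I$, where $I$ is generated by $\operatorname{Ker}(1+\sigma)$. Write $\sigma_i$ for $\sigma$ acting on the tensorands $i$ and $i+1$. Then $I_m$ is the sum of the kernels of the operators $1+\sigma_i$ on $V^{\otimes m}$. The invertible operator
$$\sigma_{m,k}=(\sigma_k\cdots\sigma_1)(\sigma_{k+1}\cdots\sigma_2)\cdots(\sigma_{k+m-1}\cdots\sigma_m)$$
carries the first $m$ tensorands of $V^{\otimes(m+k)}$ across the last $k$. It is the identity if $mk=0$. A block can be moved in two steps:
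$$\sigma_{m+m',k}=(\sigma_{m,k}\otimes\mathrm{Id})(\mathrm{Id}\otimes\sigma_{m',k}),\qquad \sigma_{m,k+k'}=(\mathrm{Id}\otimes\sigma_{m,k'})(\sigma_{m,k}\otimes\mathrm{Id}).\tag{1.1}$$
These equalities use only the commutation of $\sigma_i$ with $\sigma_j$ for $|i-j|>1$. Moreover,
$$\sigma_{m,k}\,\sigma_i=\sigma_{k+i}\,\sigma_{m,k}\quad(1\le i<m),\qquad \sigma_{m,k}\,\sigma_{m+j}=\sigma_j\,\sigma_{m,k}\quad(1\le j<k).\tag{1.2}$$
Indeed, (1.1) reduces (1.2) to the cases $(m,k)=(2,1)$ and $(1,2)$, where it is the braid equation.

**Lemma 1.1.** *The operators $\sigma_{m,k}$ induce bijections $\sigma:A_m\otimes A_k\to A_k\otimes A_m$. The space $B=A\otimes A$ is a bigraded associative algebra under the multiplication*
$$(a\otimes b)(a'\otimes b')=\sum au\otimes wb',\qquad\text{where }\ \sigma(b\otimes a')=\sum u\otimes w.$$
*There is an algebra homomorphism $\Delta:A\to B$ with $\Delta(x)=x\otimes1+1\otimes x$ for $x\in V$.*

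*Proof.* By (1.2), $\sigma_{m,k}$ maps $I_m\otimes V^{\otimes k}$ onto $V^{\otimes k}\otimes I_m$, and $V^{\otimes m}\otimes I_k$ onto $I_k\otimes V^{\otimes m}$. This gives the bijections.

By (1.1), both bracketings of $(a\otimes b)(a'\otimes b')(a''\otimes b'')$ expand into the same three crossings. These are $b$ across $a'$ and $b'$ across $a''$, in either order, followed by a crossing of the two middle factors. Hence $B$ is associative.

The homomorphism $\mathbb T(V)\to B$ with the prescribed values on $V$ sends $w\in V\otimes V$ to $\bar w\otimes1+(1+\sigma)w+1\otimes\bar w$, where $\bar w$ is the class of $w$ in $A_2$. This is zero for $w\in\operatorname{Ker}(1+\sigma)$. $\square$

We write $\Delta_{i,j}(a)$ for the component of $\Delta(a)$ in $A_i\otimes A_j$. For $a\in A_k$ the element $\Delta(a)$ has total degree $k$, and $\Delta_{k,0}(a)=a\otimes1$.

## 2. Nondegeneracy of products

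**Lemma 2.1.** *If $a\in A$ and $Va=0$, then $(1\otimes A_m)\Delta(a)=(A_m\otimes1)\Delta(a)$ for all $m\ge0$.*

*Proof.* Put $X=V\otimes1$, $Y=1\otimes V$ and $d=\Delta(a)$. We have $YX=\sigma(V\otimes V)=XY$. Also $Yd=Xd$, since $\Delta(x)d=\Delta(xa)=0$ for $x\in V$. By induction, $Y^{m+1}d=Y^mXd=XY^md=X^{m+1}d$. $\square$

**Lemma 2.2.** *If $A_m\ne0$ and $k\le m$, then $A_{m-k}\,b\ne0$ for every nonzero $b\in A_k$.*

*Proof.* Suppose that $A_{m-k}b=0$, and take the largest $j$ with $A_jb\ne0$. A nonzero element $a\in A_jb$ has degree $r<m$ and satisfies $Va=0$. Since $A_m\neq0$, we can choose a nonzero $u\in A_{r+1}$. The component of $(1\otimes u)\Delta(a)$ in $A_r\otimes A_{r+1}$ is
$$(1\otimes u)(a\otimes1)=\sigma(u\otimes a)\ne0.$$
But by Lemma 2.1 the element $(1\otimes u)\Delta(a)$ lies in $(A_{r+1}\otimes1)B$, which has no component in $A_r\otimes A$. $\square$

**Theorem 2.3.** *If $\dim V>1$ and $\dim A_n=1$ for some $n>0$, then $A$ vanishes in all degrees above $n$ and is a Frobenius algebra.*

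*Proof.* The space $A_n$ is spanned by a monomial $e=x_1\cdots x_n$ with $x_i\in V$. Therefore
$$A_{n+1}=Vx_1\cdots x_n\subset A_nx_n=\Bbbk\,ex_n.$$
Since $\dim V>1$, the map $V\to A_{n+1}$, $v\mapsto ev$, has a nonzero kernel. Thus $A_nv=0$ for some $v\ne0$, and Lemma 2.2 with $m=n+1$, $k=1$ forces $A_{n+1}=0$. As $A$ is generated by $V$, all higher components vanish too.

Now apply Lemma 2.2 with $m=n$. It says that each pairing $A_{n-k}\times A_k\to A_n$ has zero right radical. Let $f\in A^*$ take the value 1 at $e$ and vanish on the other homogeneous components. Then the bilinear form $f(ab)$ on the finite dimensional algebra $A$ has zero right radical, and so it is nondegenerate. $\square$

This completes the proof of the main theorem. The next corollary is needed only in section 3.

**Corollary 2.4.** *Suppose that $A_n=\Bbbk e\ne0$ and $A_{n+1}=0$. Then $A$ is Frobenius, and each tensor $\Delta_{n-k,k}(e)$ is a nondegenerate pairing between $A_{n-k}^*$ and $A_k^*$.*

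*Proof.* The second paragraph of the preceding proof applies. In particular, $\dim A_{n-k}=\dim A_k$. Taking components of bidegree $(n,k)$ in Lemma 2.1, with $a=e$ and $m=k$, we get
$$e\otimes A_k=\sigma(A_k\otimes e)=(A_k\otimes1)\,\Delta_{n-k,k}(e).$$
So the right tensorands of $\Delta_{n-k,k}(e)$ span $A_k$. $\square$

**Remark.** The same idea answers the question posed in the introduction of [14]. Let $H$ be a finite dimensional connected graded braided Hopf algebra with braiding $\sigma$, antipode $S$ and top component $H_n=\Bbbk e$. The equality $1\otimes a=\sum(S(a_{(1)})\otimes1)\Delta(a_{(2)})$ gives $(1\otimes a)\Delta(e)=(S(a)\otimes1)\Delta(e)$. Hence
$$\sigma(a\otimes e)=(S(a)\otimes1)\,\Delta_{n-k,k}(e),\qquad a\in H_k.$$
It follows that $S$ is bijective on $H_k$, and that $bH_{n-k}\ne0$ for every nonzero $b\in H_k$. So $H$ is Frobenius.

Rigidity means bijectivity of the map $\sigma^\flat:H^*\otimes H\to H\otimes H^*$ sending $\lambda\otimes x$ to the operator $b\mapsto(\lambda\otimes\mathrm{Id})\sigma(x\otimes b)$. With $f$ as above, define bijections $\iota$ and $\alpha$ by $\iota(a)(b)=f(ab)$ and $\sigma(x\otimes e)=e\otimes\alpha(x)$. Expanding $\sigma(x\otimes ab)$ in the equality $(f\otimes\mathrm{Id})\sigma(x\otimes ab)=f(ab)\alpha(x)$ yields $\sigma^\flat(\iota\otimes\mathrm{Id})\sigma=\alpha\otimes\iota$. Thus $\sigma$ is rigid.

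## 3. The three operators

Let $R$ be a Hecke symmetry on $V$. We apply the preceding sections to the space $U=V^*$ with the braiding $\sigma=-q^{-1}R^*$, pairing tensor powers factor by factor. Now $A=\Lambda(U,R^*)$ is the quadratic dual $\mathbb S(V,R)^!$, and the dual space of $A_k$ is
$$\Upsilon^{(k)}=\bigcap_{1\le i<k}\operatorname{Im}(R_i-q)\subset V^{\otimes k}.$$
Each $R_i$ acts on $\Upsilon^{(k)}$ as $-1$.

The algebra $\Upsilon(V,R)$ of [14] is $\bigoplus\Upsilon^{(k)}$ with a rescaled quantum shuffle product $\star$ (cf. [11]). On $\Upsilon^{(k)}\otimes\Upsilon^{(l)}$ this product is $q^{kl}$ times the transpose of $\Delta_{k,l}$, whose expansion has one term for each shuffle. We need two cases. The map $\Delta_{1,m}$ moves one letter to the front in all possible ways, and $\Delta_{m,1}$ moves one to the end. So for $v\in V$ and $w\in\Upsilon^{(m)}$,
$$\begin{aligned}v\star w&=\sum_{j=0}^m(-1)^jq^{m-j}R_j\cdots R_1(v\otimes w),\\ w\star v&=\sum_{j=0}^m(-1)^jq^{m-j}R_{m-j+1}\cdots R_m(w\otimes v).\end{aligned}\tag{3.1}$$

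Assume throughout this section that $\Upsilon^{(n)}=\Bbbk t\ne0$ and $\Upsilon^{(n+1)}=0$ for some $n>0$. Let $e$ span $A_n$. By Corollary 2.4 both $A$ and $\Upsilon(V,R)$ are Frobenius.

The Nakayama automorphism $\nu$ of a connected graded Frobenius algebra is characterized by $ba=\nu(a)b$ for homogeneous $a,b$ of complementary degrees. This characterization shows that it commutes with all graded automorphisms. Let $\varphi$ and $\psi^*$ be the degree 1 parts of the Nakayama automorphisms of $\Upsilon(V,R)$ and of $A$. With $x_i$ a basis of $V$ and suitable $t_i\in\Upsilon^{(n-1)}$, this means
$$w\star v=\varphi(v)\star w\quad(w\in\Upsilon^{(n-1)}),\qquad t=\sum x_i\otimes t_i=\sum t_i\otimes\psi(x_i).$$
By the transpose of Lemma 1.1 there are $\theta,\bar\theta\in GL(V)$ such that
$$R_n\cdots R_1(v\otimes t)=t\otimes\theta(v),\qquad R_1\cdots R_n(t\otimes v)=\bar\theta(v)\otimes t.$$

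**Lemma 3.1.** *The operator $\theta\otimes\theta$ commutes with $R$. We have $\theta\bar\theta=q^{n+1}$ and $\theta^{\otimes n}t=q^{n(n+1)/2}t$. For $v\in V$,*
$$\begin{aligned}t\otimes\theta(v)&=(-1)^{n-1}q\sum(v\star t_i)\otimes\psi(x_i),\\ \bar\theta(v)\otimes t&=(-1)^{n-1}q\sum x_i\otimes(t_i\star v).\end{aligned}\tag{3.2}$$

*Proof.* Define $R_{k,n}$ as in section 1. By (1.1), $R_{k,n}(u\otimes t)=t\otimes\theta^{\otimes k}u$ for $u\in V^{\otimes k}$. For $k=2$, this and (1.2) give the first assertion.

The products $v\star t$ and $t\star v$ lie in $\Upsilon^{(n+1)}=0$. Separating the term $j=n$ in (3.1), we obtain (3.2).

Put $u=t\otimes v$ and $J_i=R_n\cdots R_iR_i\cdots R_n$, with $J_{n+1}=1$. Use the relations
$$R_i^2=q+(q-1)R_i,\qquad R_n\cdots R_i\cdots R_n=R_i\cdots R_n\cdots R_i,$$
together with $R_ju=-u$ for $j<n$. They give $J_iu=qJ_{i+1}u+(q-1)(-1)^{n-i}R_i\cdots R_nu$. Hence, by (3.1),
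$$t\otimes\theta\bar\theta(v)=J_1u=q^nu+(q-1)(q^nu-t\star v)=q^{n+1}u.$$

Finally, $\operatorname{Im}(\sigma-q^{-1})\subset\operatorname{Ker}(1+\sigma)$, so each $\sigma_i$ becomes the scalar $q^{-1}$ after multiplication in $A$. Thus if $\sigma(\xi\otimes b)=\sum b'\otimes\xi'$ with $\xi\in U$ and $b\in A_m$, then
$$(1\otimes\xi)(b\otimes1)\Delta(e)=-\sum(b'\xi'\otimes1)\Delta(e)=-q^{-m}(\xi b\otimes1)\Delta(e).$$
By induction, $(1\otimes b)\Delta(e)=(-1)^mq^{-m(m-1)/2}(b\otimes1)\Delta(e)$ for $b\in A_m$. For $b=e$ this reads $\sigma(e\otimes e)=(-1)^nq^{-n(n-1)/2}e\otimes e$. The transpose of $\sigma_{n,n}$ is $(-q)^{-n^2}R_{n,n}$, and the formula for $\theta^{\otimes n}t$ follows. $\square$

**Theorem 3.2.** *The tensor square of each of $\varphi,\psi,\theta$ commutes with $R$. These three operators commute with one another, and $\psi=q^{-n-1}\varphi\theta^2$.*

*Proof.* Let $\nu$ be the Nakayama automorphism of $A$. By Lemma 3.1, $\theta^*$ extends to a graded automorphism of $A$, which commutes with $\nu$. So $\theta\psi=\psi\theta$. Replacing $v$ by $\varphi(v)$ in the first formula of (3.2) and comparing with the second, we get $\theta\varphi=\psi\bar\theta$. Hence $\varphi=q^{n+1}\psi\theta^{-2}$. It remains only to prove that the tensor square of $\chi=(\psi\theta)^*$ commutes with $\sigma$.

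The algebra $B$ is Frobenius, because every nonzero left ideal contains $e\otimes e$. Indeed, such an ideal contains a nonzero element annihilated by $U\otimes1$. This element has the form $e\otimes b$, and $(1\otimes A)(e\otimes b)=e\otimes Ab$ contains $e\otimes e$.

For $\xi\in U$ we have $\sigma(e\otimes\xi)=\beta(\xi)\otimes e$ and $\sigma(\xi\otimes e)=e\otimes\alpha(\xi)$, where $\beta=(-q)^{-n}\theta^*$ and $\alpha=(-q)^{-n}\bar\theta^*$. So for $a\in A_{n-1}$,
$$(a\otimes e)(\xi\otimes1)=(\nu\beta\xi\otimes1)(a\otimes e),\qquad (e\otimes a)(1\otimes\xi)=(1\otimes\alpha^{-1}\nu\xi)(e\otimes a).$$
The products of $e\otimes a$ with $U\otimes1$, and of $a\otimes e$ with $1\otimes U$, vanish in either order. Therefore the Nakayama automorphism of $B$ acts as $\nu\beta$ on $U\otimes1$ and as $\alpha^{-1}\nu$ on $1\otimes U$. Both operators are nonzero scalar multiples of $\chi$.

Apply this automorphism to $(1\otimes\xi)(\zeta\otimes1)=\sigma(\xi\otimes\zeta)$. The same two scalars appear on each side, and we obtain $\sigma(\chi\otimes\chi)=(\chi\otimes\chi)\sigma$. $\square$

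## 4. Exclusion of the algebras of type A

Let $\dim V=3$ and $\operatorname{char}\Bbbk\ne2,3$. After extending scalars we may assume that $\Bbbk$ is algebraically closed.

We use the following description of the regular algebras of type $A$ from [3] (see also [14, section 4]). In a suitable basis $x_1,x_2,x_3$, indexed modulo 3, put
$$t=\sum_i\bigl(a\,x_ix_{i+1}x_{i-1}+b\,x_ix_{i-1}x_{i+1}+c\,x_i^3\bigr)\in V^{\otimes3},\tag{4.1}$$
where $abc\ne0$ and $(a^3+b^3+c^3)^3\ne27a^3b^3c^3$. Regard $t$ as a cyclically invariant trilinear form on $U=V^*$. The space $W$ of defining relations consists of the tensors $t_\xi=t(\xi,\cdot,\cdot)$ with $\xi\in U$. It has dimension 3, and $(W\otimes V)\cap(V\otimes W)=\Bbbk t$.

Define $T_\xi:U\to V$ by $T_\xi\zeta=t(\xi,\cdot,\zeta)$, and put $\xi_i=\xi(x_i)$. The two cubics
$$\begin{aligned}C(\xi)&=t(\xi,\xi,\xi)=c\sum\xi_i^3+3(a+b)\xi_1\xi_2\xi_3,\\ D(\xi)&=\det T_\xi=(a^3+b^3+c^3)\xi_1\xi_2\xi_3-abc\sum\xi_i^3\end{aligned}$$
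are smooth, and in particular irreducible. For $D$ this is the condition on $a,b,c$. For $C$ it follows because $(a+b)^3+c^3$ divides $(a^3+b^3+c^3)^3-27a^3b^3c^3$ and is therefore nonzero.

Suppose that $R$ is a Hecke symmetry with $\operatorname{Im}(R-q)=W$. By Theorem 2.3, section 3 applies with $n=3$, and $\psi=\mathrm{Id}$. Put $\eta=q^{-2}\theta$ and $Y=q-R$. Define a trilinear form $F$ on $V$ and maps $F_x:V\to U$ by
$$Y(u\otimes v)=t_{F(\cdot,u,v)},\qquad F_xv=F(x,v,\cdot).$$

Identity (4.4) below is a coordinate-free form of the quadratic equations considered in [4], [10] and [14]. It is an analogue of the square relation for $A_2$ webs [8].

**Lemma 4.1.** *Both $t$ and $F$ are invariant under $\eta$. For all $x,y,u,v\in V$ and $\xi,\zeta\in U$,*
$$F(x,u,v)=F(v,x,\eta u),\tag{4.2}$$
$$\operatorname{tr}(F_xT_\xi)=(1+q)\,\xi(x),\tag{4.3}$$
$$\operatorname{tr}(F_yT_\zeta F_x\eta^{-1}T_\xi)=q\,\zeta(x)\xi(y)+q\,\xi(\eta x)\zeta(y),\tag{4.4}$$
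$$\operatorname{tr}\eta=\operatorname{tr}\eta^{-1}=q^{-1}+1+q.\tag{4.5}$$

*Proof.* By Lemma 3.1, $\eta$ fixes $t$ and $\eta\otimes\eta$ commutes with $Y$. Hence $\eta$ fixes $F$. The Hecke relation gives $Yt_\xi=(1+q)t_\xi$, which is (4.3). Formulas (3.1) and (3.2) become
$$\begin{aligned}(Y_2Y_1-q)(x\otimes t_\xi)&=x\star t_\xi=q\,\xi(\eta x)\,t,\\ (Y_1Y_2-q)(t_\xi\otimes x)&=t_\xi\star x=q\,\xi(\eta^{-1}x)\,t.\end{aligned}\tag{4.6}$$
Both $Y_2Y_1-q$ and $Y_1Y_2-q$ multiply $t$ by $1+q+q^2$. Summing (4.6) over a pair of dual bases therefore gives (4.5).

The braid equation reads $(Y_2Y_1-q)Y_2=(Y_1Y_2-q)Y_1$. Applied to $x\otimes u\otimes v$ it gives $F(\eta x,u,v)=F(\eta^{-1}v,x,u)$. By the invariance of $F$, this is (4.2).

Write $t_\xi=\sum w'\otimes w''$. By (4.2), $Y(x\otimes w')=t_\alpha$ with $\alpha=F_x\eta^{-1}w'$. Contracting the first tensorand of $t_\alpha$ with $\zeta$ gives $T_\zeta\alpha$. Now contract the first tensorand in the first line of (4.6) with $\zeta$, identify $W$ with $U$, and evaluate at $y$. The result is
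$$\sum F(y,\,T_\zeta F_x\eta^{-1}w',\,w'')-q\,\zeta(x)\xi(y)=q\,\xi(\eta x)\zeta(y).$$
The sum on the left is the trace in (4.4). $\square$

Let $\omega$ be a primitive cube root of 1.

**Lemma 4.2.** *The operator $\eta$ is diagonalizable, with eigenvalues $(1,1,1)$, $(\omega,\omega^2,1)$ or $(1,1,-1)$.*

*Proof.* Take a flex of the curve $C=0$ as origin. A projective automorphism of this curve is a group automorphism followed by a translation by a 3-torsion point. The group automorphisms number 2, 4 or 6 [13, Theorem III.10.1], and a scalar fixing $t$ is a cube root of 1. So $\eta$ has finite order with no prime factors other than 2 and 3, and it is diagonalizable.

Work in a basis of eigenvectors. Since $C$ is nonsingular at the coordinate points, for each $i$ it contains a monomial $\xi_i^2\xi_j$, possibly with $j=i$. The set of eigenvalues is therefore stable under $\lambda\mapsto\lambda^{-2}$. This leaves five possibilities, in which $\alpha,\beta,\gamma$ denote cube roots of 1.

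1. $(\alpha,\beta,\gamma)$. By (4.5), $\omega$ and $\omega^2$ have equal multiplicities. This gives the first two triples of the lemma.
2. $(\alpha,-\alpha,\beta)$. By (4.5), $\beta=1$. If $\alpha=1$, we get the third triple. Otherwise $x_3$ occurs in $t$ only through $x_3^3$. Then $T_\xi$ is block diagonal and $D$ is reducible.
3. $(\alpha,-\alpha,-\alpha)$. Here $\xi_1$ divides $C$.
4. $(\alpha,-\alpha,\sqrt{-1}\,\alpha)$. Here (4.5) gives $\alpha^2=-1$, which is impossible.
5. $(\lambda,\lambda^{-2},\lambda^4)$ with $\lambda$ of order 9. The invariant monomials are $x_i^2x_{i+1}$ and their cyclic permutations. They all occur in $t$, and after rescaling the basis their coefficients are 1. Each row of $T_\xi$ then has sum $\xi_1+\xi_2+\xi_3$, so this linear form divides $D$. $\square$

**Theorem 4.3.** *If $\operatorname{char}\Bbbk\ne2,3$ and $\dim V=3$, then no Hecke symmetry $R$ on $V$ has $\mathbb S(V,R)$ Artin–Schelter regular of type $A$.*

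*Proof.* We exclude the three possibilities of Lemma 4.2. The first two can be put in common coordinates, in which $\eta x_i=\lambda^ix_i$ with $\lambda=1$ or $\omega$, the tensor $t$ has the form (4.1), and $F(x_i,x_j,x_k)=0$ whenever exactly two of the indices coincide.

For $\lambda=\omega$ take an eigenbasis. The assertion about $F$ follows from its invariance. The tensor $t$ has the form (4.1), except that the three cubes may have different coefficients. These are nonzero since $C$ is smooth, and a rescaling makes them equal. Smoothness of $D$ gives $abc\ne0$.

For $\lambda=1$ keep the original basis. Now $F$ is cyclic by (4.2). Fix a sign and put $m_i=F(x_{i\pm1},x_i,x_i)$. Then (4.3) with $x=x_{i\pm1}$ and $\xi=x_i^*$ gives $(a+b)m_{i\pm1}+cm_i=0$. Since $(a+b)^3+c^3\ne0$, all $m_i$ vanish.

In both cases put $a'=F(x_1,x_2,x_3)$, $b'=F(x_1,x_3,x_2)$ and $c_i=F(x_i,x_i,x_i)$. Abbreviate $F_{x_i}$ to $F_i$ and $T_{x_i^*}$ to $T_i$. Using (4.2), we find the images of the basis vectors, in order:
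$$\begin{aligned}F_1&:(c_1x_1^*,\ a'x_3^*,\ b'x_2^*),&\qquad T_2&:(ax_3,\ cx_2,\ bx_1),\\ F_2&:(b'x_3^*,\ c_2x_2^*,\ a'x_1^*),&T_3&:(bx_2,\ ax_1,\ cx_3).\end{aligned}$$
By (4.4) the operators $F_1T_2F_1\eta^{-1}T_3$ and $F_2T_3F_1\eta^{-1}T_3$ have trace zero. That is,
$$\begin{aligned}\lambda^{-1}a^2b'c_1+\lambda^{-2}b^2a'c_1+c^2a'b'&=0,\\ \lambda^{-1}ab\,c_1c_2+\lambda^{-2}bc\,a'^2+ca\,b'^2&=0.\end{aligned}\tag{4.7}$$

**Case 1:** $\lambda=\omega$. By (4.2), $c_1=\omega c_1$, so $c_1=0$. Then (4.7) forces $a'=b'=0$. Thus $F_1=0$, and (4.3) gives $q=-1$. This contradicts (4.5), since $\operatorname{tr}\eta=0$.

**Case 2:** $\lambda=1$. By (4.5), $q=1$. By (4.3), $aa'+bb'+cc_i=2$, so all $c_i$ have a common value $c'$. If one of $a',b',c'$ were zero, then (4.7) would make all three zero. Hence $a'b'c'\ne0$.

The operator $F_1T_1$ is diagonal with entries $aa',bb',cc'$. Choose square roots $u,v,w$ of these three numbers. By (4.3) and (4.4) we have $u^2+v^2+w^2=u^4+v^4+w^4=2$. Therefore
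$$(u+v+w)(-u+v+w)(u-v+w)(u+v-w)=(u^2+v^2+w^2)^2-2(u^4+v^4+w^4)=0,$$
and the signs can be chosen so that $u+v+w=0$. With $r=a^2/a'$, $s=b^2/b'$ and $p=c^2/c'$, equations (4.7) become
$$r+s+p=0,\qquad u^2/r+v^2/s+w^2/p=0.$$
Multiply the second by $rsp$ and eliminate $w$ and $p$. This leaves $(us-vr)^2=0$. So $(r,s,p)=\kappa(u,v,w)$ for some $\kappa$, and
$$(a^3,b^3,c^3)=(ru^2,sv^2,pw^2)=\kappa(u^3,v^3,w^3).$$
Since $u^3+v^3+w^3=3uvw$, we obtain $(a^3+b^3+c^3)^3=27a^3b^3c^3$, a contradiction.

**Case 3:** $V=V_+\oplus\Bbbk z$, with $\eta=1$ on $V_+$ and $\eta z=-z$. By (4.5), $q^2=-1$, so $1+q\ne0$.

The forms $t$ and $f(x,u,v)=F(\eta x,u,v)$ are $\eta$-invariant and cyclic, the latter by (4.2). A cyclic form is the sum of a symmetric and an alternating one, and $\det\eta=-1$. Hence $t$ and $f$ are symmetric. Their nonzero coordinates involve $z$ an even number of times.

Let $z^*$ vanish on $V_+$ with $z^*(z)=1$. Put $u=t(z^*,z^*,\cdot)\in V_+$ and $m=F(z,z,u)$. By (4.3), $2m=\operatorname{tr}(F_zT_{z^*})=1+q\ne0$. Complete $u$ to a basis $u,v$ of $V_+$ with $F(z,z,v)=0$, and denote coordinates in the basis $u,v,z$ by subscripts. By construction $t_{vzz}=f_{vzz}=0$. Thus $T_{v^*}z^*=0$ and $F_vz=0$, and two instances of (4.4) reduce to
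$$0=\operatorname{tr}(F_zT_{v^*}F_z\eta T_{u^*})=-m^2t_{uuv},\qquad 0=\operatorname{tr}(F_vT_{z^*}F_u\eta T_{z^*})=mf_{uuv}.$$
So $t_{uuv}=f_{uuv}=0$. Now (4.3) for the pairs $(v,u^*)$, $(u,v^*)$ and $(v,v^*)$ reads
$$f_{vvv}t_{uvv}=0,\qquad f_{uvv}t_{vvv}=0,\qquad 2f_{uvv}t_{uvv}+f_{vvv}t_{vvv}=1+q\ne0.$$
Consequently $t_{vvv}=0$ or $t_{uvv}=0$. In the first case $\xi(u)$ divides $C$. In the second, $v$ occurs in $t$ only through $v^3$, so $T_\xi$ is block diagonal and $D$ is reducible. Both are impossible. $\square$
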